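\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{nothing}[theorem]{}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\aff}{\mathbb{A}}
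\newcommand{\proj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pgoth}{\mathfrak{p}}
\newcommand{\qgoth}{\mathfrak{q}}
\newcommand{\ngoth}{\mathfrak{n}}
\newcommand{\Pgoth}{\mathfrak{P}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Invariant cylinders and rigidity of graded domains]
{Torus-invariant cylinders and\\ the rigidity of graded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chitayat and Daigle relates the rigidity of a graded affine domain of characteristic zero to the existence of a cylindrical element.
We prove it in every characteristic, without normality, and for multigraded rings that need not be finitely generated.
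We then extend it to arbitrary cylinders in arbitrary varieties: if a variety with an action of a split torus contains a cylinder, then it contains an invariant one, with the same polarization.
Consequently, a torsor under a split torus is cylindrical if and only if its base is, and the criterion of Kishimoto, Prokhorov and Zaidenberg holds for all big Weil divisors.
We also show that the analogue of that criterion for $\aff^n$-cylinders is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field of any characteristic and $B$ a $\bk$-domain.
An {\it exponential map\/} of $B$ is a $\bk$-homomorphism $\phi=\phi_z : B \to B[z]$ that reduces to the identity at $z=0$ and satisfies $\phi_{z'}\phi_z=\phi_{z+z'}$; this is the same thing as a $\mathbb{G}_a$-action on $\Spec B$.
We call $B$ {\it rigid\/} if its only exponential map is the trivial one, namely the inclusion.
In characteristic zero, this means that $B$ has no nonzero locally nilpotent derivation.

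A {\it cylinder\/} in a variety $X$ is an open subset isomorphic to $Z\times\aff^1$ with $Z$ an affine variety, and $X$ is {\it cylindrical\/} if it contains a cylinder.
If $X$ is normal and $H$ is any Weil $\Rat$-divisor, an open set is {\it $H$-polar\/} if its complement is the support of an effective $\Rat$-divisor $D\sim_\Rat H$.

Suppose that $B=\bigoplus_{m\in M}B_m$ is graded by a lattice $M\cong\Integ^r$.
Let $M(B)$ be the subgroup generated by $\{m \mid B_m\neq0\}$, and put $B^{(N)}=\bigoplus_{m\in N}B_m$ for each subgroup $N$ of $M$.
Following \cite{CD,Dai}, we call $B$ {\it saturated in codimension $1$} if $M(B/\pgoth)=M(B)$ for all homogeneous prime ideals $\pgoth$ of height $1$.
A nonzero homogeneous element $f$ of nonzero degree is {\it cylindrical\/} if the degree-$0$ subring $B_{(f)}$ of $B_f$ is a polynomial ring in one variable over a subring.

Kishimoto, Prokhorov and Zaidenberg \cite{KPZ} proved, in characteristic zero, that the affine cone over a normal projective variety $Y$ with an ample Cartier divisor $H$ has a nontrivial $\mathbb{G}_a$-action if and only if $Y$ has an $H$-polar cylinder.
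Chitayat and Daigle \cite[Thm 1.2]{CD} generalized this as follows.

\begin{nothing}\label{CDthm}
Let $B$ be a $\Integ$-graded affine domain over a field of characteristic zero.
Assume that $B$ has transcendence degree at least $2$ over $B_0$, or has nonzero homogeneous elements of both positive and negative degrees.
\begin{enumerate}
\item $B^{(d\Integ)}$ is non-rigid for some $d\ge1$ if and only if $B$ has a cylindrical element.
\item If $B$ is normal and saturated in codimension $1$, these conditions hold if and only if $B$ is non-rigid.
\end{enumerate}
\end{nothing}

Daigle \cite{Dai} added to (2) the condition that all $B^{(d\Integ)}$ be non-rigid, and extended the comparison of $B$ with its Veronese subrings to other grading groups.
He works in characteristic zero, and assumes normality in order to pass from a Veronese subring to $B$.

Our first result removes the assumptions on the characteristic and on normality, and weakens finite generation.
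Call a $\bk$-domain {\it quasi-affine\/} if it is the ring of regular functions of a quasi-affine variety.
This class contains all affine domains, and also rings that are not finitely generated.
Call a cylindrical element $f$ {\it full\/} if the degrees of the units of $B_f$ form a subgroup of finite index of $M$; this is automatic when $M\cong\Integ$.

\begin{theorem}\label{algthm}
Let $B$ be a quasi-affine domain over any field, graded by a lattice $M=M(B)\neq0$.
Assume that $M(B/\pgoth)$ has finite index in $M$ for every homogeneous prime ideal $\pgoth$ of height $1$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(a)] $B^{(N)}$ is non-rigid for some subgroup $N$ of finite index.
\item[(b)] $B$ has a full cylindrical element.
\end{enumerate}
\item If $B$ is saturated in codimension $1$, they are also equivalent to each of:
\begin{enumerate}
\item[(c)] $B$ is non-rigid.
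\item[(d)] $B^{(N)}$ is non-rigid for every subgroup $N$ of finite index.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in paragraph \ref{proofalg}, and Remark \ref{compare} checks that \ref{CDthm} is a special case.

Rigidity only detects those cylinders of $\Spec B$ that have the form $\bbD(f)$, and there can be others.
For instance, the anticanonical cone over a smooth complex cubic surface is cylindrical, but its coordinate ring is rigid \cite{CPW}.
Our main result deals with all cylinders, in varieties that need not be affine, normal or quasi-projective.
Let the split torus $T=\Spec\bk[M]$ act on a variety $X$.
A {\it $T$-cylinder\/} is a $T$-stable affine open set $U$ with $\cO(U)=A[t]=A^{[1]}$, where $A$ is a graded subring and $t$ is homogeneous.

\begin{theorem}\label{geomthm}
Let a split torus $T$ act on a variety $X$ over any field.
\begin{enumerate}
\item If $X$ is cylindrical, then $X$ contains a $T$-cylinder.
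\item If $X$ is normal and has an $H$-polar cylinder, where $H$ is any Weil $\Rat$-divisor, then $X$ has an $H$-polar $T$-cylinder.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{maincor}
The following hold over any field.
\begin{enumerate}
\item[(a)] Let $P\to Y$ be a torsor under a split torus, where $Y$ is a variety. Then $P$ is cylindrical if and only if $Y$ is cylindrical.
\item[(b)] Let $B\ne B_0$ be an $\Nat$-graded affine domain that is saturated in codimension $1$. Then $\Spec B$ is cylindrical if and only if $\Proj B$ is cylindrical.
\item[(c)] Let $H$ be a big Weil divisor on a normal projective variety $Y$ with $\dim Y>0$. Then $\bigoplus_{i\in\Nat}H^0(Y,iH)$ is non-rigid if and only if $Y$ has an $H$-polar cylinder.
\item[(d)] Let $Y$ be a normal variety whose class group is free of finite rank. Then the Cox ring of $Y$ is non-rigid if and only if $Y$ is cylindrical.
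\end{enumerate}
\end{corollary}

These two results are proved in Section \ref{secinv}.
The rings in (c) and (d) are not assumed to be finitely generated.
The ``if'' part of (d) is due to Arzhantsev, Perepechko and S\"u\ss\ \cite{APS} for smooth varieties in characteristic zero.
In Section \ref{secmult} we drop saturation as well: Theorem \ref{criterion} is a necessary and sufficient condition for any variety with an action of a split torus to be cylindrical, in terms of its invariant functions and divisors.

One would like to have these results for cylinders $Z\times\aff^n$ with any $n$, which would describe the actions of all vector groups on affine cones.
This is impossible, even in the original setting of \cite{KPZ}.

\begin{theorem}\label{negthm}
There exist a smooth complex projective variety $Y$, of some dimension $n$, and an ample divisor $H$ such that $B=\bigoplus_{i\in\Nat}H^0(Y,iH)$ has the following properties:
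\begin{enumerate}
\item[(a)] $B_g=\Comp[g^{\pm1}]^{[n]}$ for some $g\in B$;
\item[(b)] no $H$-polar open subset of $Y$ is isomorphic to $\aff^n$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{secex}.
We also show there that ``quasi-affine'' and ``split'' cannot be deleted from our statements, and that homogeneous derivations do not determine the Makar-Limanov invariant.

Two of our tools are borrowed.
Taking the leading form of an exponential map is the method of Derksen, Hadas and Makar-Limanov \cite{DHM}; see also \cite{Cra}.
Turning a cylinder into a $\mathbb{G}_a$-action on a torsor is the idea of \cite{KPZ,APS}.
We combine them for the torsor attached to the complement of an arbitrary cylinder.
Its ring of functions need not be finitely generated, and the torsor need not embed in the spectrum of that ring; Section \ref{secexp} deals with these two difficulties.

\subsection*{Conventions}
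A {\it variety\/} is an integral separated scheme of finite type over $\bk$.
We write $\bk(X)$ for its function field, $X_\reg$ for its regular locus, and $X_f$ for the open set where $f\in\cO(X)$ does not vanish.
The notation $B=A^{[n]}$ stands for a polynomial ring in $n$ variables over $A$.
Throughout, $M$ is a lattice, $T=\Spec\bk[M]$, $\chi^m$ is the character given by $m\in M$, and $\alpha:T\times X\to X$ denotes an action.
An action grades $\cO(X)$, by the rule $\alpha^*f=\sum f_m\chi^m$.
A Weil divisor is {\it big\/} if it is $\Rat$-linearly equivalent to the sum of an ample and an effective $\Rat$-divisor.

\section{Preliminaries}

\begin{para}\label{graded}
Let $B$ be an $M$-graded $\bk$-domain.
Since $M$ can be totally ordered, the units of $B$ are homogeneous, the radical of a homogeneous ideal is homogeneous, and the homogeneous elements of a prime ideal generate a prime ideal.
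In particular, a prime ideal of height $1$ that contains a nonzero homogeneous element is homogeneous.

If $B$ has a unit in every degree belonging to $M(B)$, then $B$ is a Laurent polynomial ring over $B_0$, in any units whose degrees form a basis of $M(B)$.
This situation can always be reached by inverting one homogeneous element.
\end{para}

\begin{para}\label{slice}
Let $\phi$ be a nontrivial exponential map of a $\bk$-domain $B$, with ring of invariants $A$.
Then $A$ is factorially closed in $B$.
Let $t\in B$ be such that $\deg_z\phi(t)$ is positive and as small as possible, and let $c$ be the leading coefficient of $\phi(t)$.
Then $c\in A$ and $B_c=A_c[t]=(A_c)^{[1]}$.
See \cite[Sec.~2]{Cra}.
\end{para}

\begin{para}\label{shrink}
Let $X$ be a variety.
We have $\cO(X_f)=\cO(X)_f$ for all $f\in\cO(X)$.
The complement of a nonempty affine open subset of $X$ has pure codimension $1$ \cite[21.12.7]{EGA}.
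So, if $X$ is normal, an affine open subset of $X_\reg$ is $H$-polar in $X$ if and only if it is $H$-polar in $X_\reg$.

To {\it shrink\/} a cylinder $U=Z\times\aff^1$ is to replace it by $U_a$, where $0\ne a\in\cO(Z)$.
By shrinking, we can make $U$ regular.
We can also make it disjoint from a given closed set of codimension at least $2$, because such a set cannot dominate $Z$.
Shrinking preserves $H$-polarity: replace $D$ by $D+\epsilon\operatorname{div}(a)$ for a small rational $\epsilon>0$.
\end{para}

\begin{lemma}\label{veronese}
If $B$ is an $M$-graded quasi-affine $\bk$-domain and $N\subseteq M$ has finite index, then $B^{(N)}$ is quasi-affine.
\end{lemma}

\begin{proof}
A $\bk$-domain $B$ is quasi-affine if and only if $B=\bigcap_{i=1}^nB_{f_i}$ for some nonzero $f_i \in B$ such that each $B_{f_i}$ is finitely generated.
Indeed, a quasi-affine variety $X$ is covered by affine sets $X_{f_i}$; conversely, take $X=\bigcup\bbD(f_i)\subseteq\Spec B$.

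Let $f=\sum f_m$ be one of the $f_i$, written as a sum of nonzero homogeneous components.
Choose a finitely generated graded subalgebra $B'$ of $B$ with $f\in B'$ and $B'_f=B_f$.
If $b\in B$ is homogeneous, then the radical of $\{a\in B'\mid ab\in B'\}$ is homogeneous and contains $f$, so it contains every $f_m$.
Hence $B_{f_m}=B'_{f_m}$ is finitely generated.
Since $\bigcap_mB_{f_m}\subseteq B_f$, we may replace $f$ by its components.
So we may assume that the $f_i$ are homogeneous and, after taking powers, that they lie in $B^{(N)}$.
The rings $(B^{(N)})_{f_i}=(B_{f_i})^{(N)}$ are then finitely generated \cite[Lemma 2.2]{CD}, and their intersection is $B^{(N)}$.
\end{proof}

The next fact is standard.
We recall its proof because our varieties need not be geometrically integral.

\begin{lemma}\label{linearize}
If $T$ acts on a variety $X$, then $X_\reg$ is $T$-stable and every line bundle on $X_\reg$ has a $T$-linearization.
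\end{lemma}

\begin{proof}
The action $\alpha$ and the projection $p:T\times X\to X$ are smooth, so both pull $X_\reg$ back to $(T\times X)_\reg$.
This proves the first claim, and we may assume that $X$ is regular.
Since $T$ is open in an affine space, $p^*:\Pic X\to\Pic(T\times X)$ is surjective.
So, for a line bundle $L$, there is an isomorphism $\alpha^*L\cong p^*L$, which we normalize to be the identity on $\{1\}\times X$.
The defect in the cocycle condition is a unit on $T\times T\times X$, hence the product of two characters and a unit on $X$.
It equals $1$ on $\{1\}\times T\times X$ and on $T\times\{1\}\times X$, so it equals $1$.
\end{proof}

\begin{lemma}\label{torsor}
Let $S$ be a split torus and $\pi:P\to Y$ an $S$-torsor over a variety.
\begin{enumerate}
\item[(a)] Every cylinder $U$ of $Y$ can be shrunk so that $\pi^{-1}(U)\cong U\times S$.
\item[(b)] If $V\subseteq P$ is an $S$-stable affine open set, then $\pi(V)$ is affine.
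\item[(c)] Let $T$ act on $P$ and $Y$, commuting with $S$ and $\pi$, and let $V=\Spec A[t]$ be a $(T\times S)$-cylinder of $P$.
There is a nonzero homogeneous $a\in A$ such that $V_a$ is the inverse image of a $T$-cylinder of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_*\cO_P=\bigoplus_nL_n$, where $n$ runs over the characters of $S$, the $L_n$ are line bundles, $L_0=\cO_Y$ and $L_nL_{-n}=\cO_Y$.
Assertion (a) holds because every line bundle on $\aff^1_{\bk(Z)}$ is trivial.

(b) The set $V$ is the inverse image of the open set $\pi(V)$.
A quasi-coherent sheaf $\mathcal F$ on $\pi(V)$ is a direct summand of $\pi_*\pi^*\mathcal F$, which has no higher cohomology.
So Serre's criterion applies.

(c) Let $n$ be the $S$-degree of $t$.
By (b), $1$ is a sum of products of elements of $A[t]$ of $S$-degrees $n$ and $-n$.
The same is then true in $A=A[t]/(t)$.
So $A$ has nonzero $(T\times S)$-homogeneous elements $u,u'$ of $S$-degrees $n,-n$.
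For $a=uu'$ we obtain $\cO(\pi(V_a))=(A_a[t])^S=(A_a)^S[t/u]$.
\end{proof}

\section{Extension and homogenization of exponential maps}\label{secexp}

\begin{lemma}\label{extend}
Let $X$ be a variety, $B=\cO(X)$ and $f\in B$.
If $X_f$ is a cylinder, then $B$ has a nontrivial exponential map that fixes $f$.
\end{lemma}

\begin{proof}
Write $B_f=A[t]=A^{[1]}$ and $K=\Frac A$, and note that the unit $f$ lies in $A$.
For $n\in\Nat$, let $\psi_n:\bk(X)\to\bk(X)[[z]]$ be the $K$-homomorphism with $\psi_n(t)=t+f^nz$.
It restricts to a nontrivial exponential map of $B_f$, so it suffices to find $n$ with $\psi_n(B)\subseteq B[[z]]$.

Let $\Spec R$ be a nonempty affine open subset of $X$ and let $x\in R$.
The ideal $I=\{b\in B_f\mid bx\in B_f\}$ has no zero in the open subset $\Spec R_f$ of $X_f$.
So $\sum r_jb_j=1$ for some $r_j\in R_f$ and $b_j\in I$.
The polynomials
$$
\textstyle p(z)=\sum r_j\psi_0(b_jx),\qquad q(z)=\sum r_j\psi_0(b_j)
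$$
belong to $R_f[z]$ and satisfy $p(0)=x$, $q(0)=1$ and $\psi_0(x)=p/q$.
Hence
$$
\psi_n(x)=p(f^nz)/q(f^nz)\in R[[z]]\quad\text{for all large $n$.}
$$
Applying this to a finite set of generators, we get $\psi_n(R)\subseteq R[[z]]$ for all large $n$.
Since $B$ is the intersection of finitely many such rings $R$, we are done.
\end{proof}

\begin{lemma}\label{components}
Let $T$ act on a variety $X$ and let $f\in\cO(X)$.
If $X_f$ is affine, then so is $X_{f_m}$ for every homogeneous component $f_m$ of $f$.
\end{lemma}

\begin{proof}
Let $B=\cO(X)$, so that $\alpha^*f\in B[M]=\cO(T\times X)$.
Let $W=\bbD(f_m\,\alpha^*f)\subseteq\Spec B[M]$.
The morphism $W\to\Spec B_{f_m}$ is flat.
It is surjective, because if $\pgoth\in\Spec B$ does not contain $f_m$, then $\pgoth B[M]$ is a prime ideal that contains neither $f_m$ nor $\alpha^*f$.
The base change of $X_{f_m}\to\Spec B_{f_m}$ to $W$ is $(T\times X)_{f_m\alpha^*f}$.
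This is affine, being a principal open subset of $(T\times X)_{\alpha^*f}\cong T\times X_f$.
So $X_{f_m}$ is affine by faithfully flat descent.
\end{proof}

\begin{lemma}\label{realize}
Let $X$ be a variety such that $B=\cO(X)$ has field of fractions $\bk(X)$.
Suppose that $B_h=A[t]=A^{[1]}$ for some nonzero $h\in B$.
\begin{enumerate}
\item[(a)] There is a nonzero $a\in A\cap B$ such that $X_{ha}$ is affine. Thus $X_{ha}=\Spec A_a[t]$ is a cylinder, and $B$ is non-rigid.
\item[(b)] If $T$ acts on $X$, $h$ is homogeneous and $A$ is a graded subring, then $a$ can be chosen homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\Frac A$ and let $C$ be the generic fiber of $X_h\to\Spec A$.
It is a variety over $K$ with function field $K(t)$, hence a curve, and $\cO(C)=K[t]$.
By Zariski's Main Theorem, the birational morphism $C\to\aff^1_K$ is an open immersion.
It is surjective since $\cO(C)=K[t]$.
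So $C$ is affine.

Now $C$ is the filtered limit of the varieties $X_{ha}$, for $0\ne a\in A\cap B$, and the transition morphisms are affine.
When such a limit of quasi-compact separated schemes is affine, one of its terms is affine \cite[C.6]{TT}.
Together with Lemma \ref{extend}, this proves (a).
For (b), use Lemma \ref{components} to replace $a$ by one of its nonzero homogeneous components.
\end{proof}

The following is the homogenization of \cite{DHM}, arranged so that only the field of fractions has to be finitely generated.

\begin{proposition}\label{homog}
Let $B$ be an $M$-graded $\bk$-domain such that $\Frac B$ is finitely generated over $\bk$.
Let $\phi$ be a nontrivial exponential map of $B$ and $s\neq0$ an invariant of $\phi$.
\begin{enumerate}
\item[(a)] $B$ has a nontrivial exponential map $\bar\phi$ that fixes a nonzero homogeneous component $\bar s$ of $s$, and that preserves degrees for a suitable choice of $\deg z\in M\otimes\Rat$.
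\item[(b)] There is a nonzero homogeneous $h\in\bar sB$ such that $B_h=A[t]=A^{[1]}$, with $A$ a graded subring and $t$ homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
Order $M\otimes\Rat$ lexicographically, and let the degree of a nonzero element be the largest degree of its components.
Choose nonzero homogeneous $x_1,\dots,x_n\in B$ that generate the field $\Frac B$, and write $\phi(x_j)=\sum_ib_{ij}z^i$.
Since $\phi$ is nontrivial, we can define
$$
\mu=\min\big\{(\deg x_j-\deg b_{ij})/i \ \big|\ i>0,\ b_{ij}\neq0\big\}.
$$
Grade $B[z]$ by setting $\deg z=\mu$.
Then $\deg\phi(x_j)=\deg x_j$ for all $j$.
So $\deg\phi(p)\le\deg p$ for every nonzero homogeneous $p\in\bk[x_1,\dots,x_n]$, and equality holds because $p$ is the constant term of $\phi(p)$.
Every nonzero homogeneous $b\in B$ is a quotient of two such elements, so $\deg\phi(b)=\deg b$.

For $b\in B_m$, let $\bar\phi(b)$ be the component of degree $m$ of $\phi(b)$, and extend additively.
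By the previous paragraph, $\bar\phi$ is a $\bk$-homomorphism, and it is the identity at $z=0$.
Setting $\deg z'=\mu$ and taking components of degree $m$ in $\phi_{z'}\phi_z(b)=\phi_{z+z'}(b)$, we see that $\bar\phi$ is an exponential map.
It is nontrivial because the minimum $\mu$ is attained, and it fixes the top component $\bar s$ of $s$.
This proves (a).

Since $\bar\phi$ preserves degrees, its ring of invariants is graded, and $\deg_z\bar\phi(b)=\max_m\deg_z\bar\phi(b_m)$ for all $b$.
So we can apply \ref{slice} to $\bar\phi$ with a homogeneous $t$.
Then $c$ is homogeneous, and $h=c\bar s$ satisfies (b).
\end{proof}

Proposition \ref{homog}(b) and Lemma \ref{realize}(b) give:

\begin{corollary}\label{principal}
Let $T$ act on a variety $X$ such that $B=\cO(X)$ has field of fractions $\bk(X)$.
Let $s\ne0$ be an invariant of a nontrivial exponential map of $B$.
Then $X_h$ is a $T$-cylinder for some homogeneous $h\in B$ that is divisible by a nonzero homogeneous component of $s$.
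\end{corollary}

\section{Cylindrical elements of quasi-affine domains}

\begin{para}\label{proofalg}
{\bf Proof of Theorem \ref{algthm}.}
We use the following consequence of Lemmas \ref{veronese} and \ref{realize}(a), for $N$ of finite index in $M$:
\begin{equation}\label{enough}
\text{if $(B^{(N)})_h=A^{[1]}$ for some nonzero $h\in B^{(N)}$, then $B^{(N)}$ is non-rigid.}
\end{equation}

Assume (a) and put $B'=B^{(N)}$.
Proposition \ref{homog} gives $B'_h=A[t]=A^{[1]}$, with $h,t$ homogeneous and $A$ graded.
The prime ideal $\qgoth=tB'_h\cap B'$ has height $1$, and $M(B'/\qgoth)=M(A)$.
Since $B$ is integral over $B'$, some prime ideal $\pgoth$ of $B$ lies over $\qgoth$.
It has height $1$ by incomparability, and is homogeneous by \ref{graded}.
We have $[M:N]\cdot M(B/\pgoth)\subseteq M(B'/\qgoth)$, so $M(A)$ has finite index in $M$.

After multiplying $h$ by a homogeneous element of $A\cap B'$ and localizing $A$ accordingly, we may assume that $\deg h\neq0$ and that $A$ has a unit in every degree of $M(A)$.
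Let $e$ be the order of $\deg t$ in $M/M(A)$, and let $u$ be a unit of $A$ of degree $e\deg t$.
Then $B_{(h)}=(A[t])_0=A_0[t^e/u]$, so $h$ is a full cylindrical element.
Thus (a) implies (b).

Assume (b), and let $f$ be a full cylindrical element, with $B_{(f)}=R[t]=R^{[1]}$.
Let $N$ be the group of degrees of the units of $B_f$.
By \ref{graded},
\begin{equation}\label{laurent}
(B^{(N)})_f=R[u_1^{\pm1},\dots,u_r^{\pm1}][t]
\end{equation}
for suitable units $u_i$.
So (a) holds by \eqref{enough}, and assertion (1) is proved.

Clearly (d) implies (c) and (c) implies (a).
It remains to deduce (d) from (b) when $B$ is saturated in codimension $1$.
Keep the notation of \eqref{laurent}, and let $K=\Frac R$ and $C=K\otimes_RB_f$.
Then $C$ is a graded localization of $B$, and $C_0=K[t]$.
We claim that
\begin{equation}\label{strong}
C_mC_{-m}=C_0\quad\text{for all $m\in M$.}
\end{equation}
Let $\ngoth$ be a maximal ideal of $C_0$.
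By \eqref{laurent}, $\ngoth C^{(N)}$ is a prime ideal of $C^{(N)}$ of height $1$.
As above, a prime ideal $\Pgoth$ of $C$ lying over it is homogeneous of height $1$.
The same is then true of $\Pgoth\cap B$, so the monoid $\{m\mid C_m\nsubseteq\Pgoth\}$ generates the group $M$, by saturation.
This monoid contains $N$ and $M/N$ is finite, so it is all of $M$.
Hence $C_mC_{-m}\nsubseteq\ngoth$ for all $m$, which proves \eqref{strong}.

Multiplication by a nonzero element of $C_{-m}$ embeds $C_m$ in the principal ideal domain $C_0$.
So $C_m$ is a cyclic $C_0$-module, and a generator of it is a unit of $C$ by \eqref{strong}.
Choose units $w_1,\dots,w_r$ of $C$ whose degrees form a basis of $M$, and a nonzero $a\in R$ such that all $w_i^{\pm1}$ lie in $(B_f)_a$.
Write $a=b/f^n$ with $b\in B$, and put $h=fb$.
Then
$$
B_h=R_a[w_1^{\pm1},\dots,w_r^{\pm1}][t],\qquad \deg t=0 .
$$
For any $N'$ of finite index, a power of $h$ lies in $B^{(N')}$, and $(B_h)^{(N')}$ is a polynomial ring in $t$.
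So (d) follows from \eqref{enough}. \hfill\qedsymbol
\end{para}

\begin{remark}\label{compare}
Let $B$ satisfy the hypotheses of \ref{CDthm}, over any field, and take $M=M(B)\cong\Integ$.
Suppose that $M(B/\pgoth)=0$ for a homogeneous prime ideal $\pgoth$ of height $1$.
Then $B_0/(\pgoth\cap B_0)=B/\pgoth$ has dimension $\dim B-1\ge\dim B_0$.
So $B$ has transcendence degree $1$ over $B_0$, and $\pgoth\cap B_0=0$.
By hypothesis, there are then nonzero $x\in B_{-i}$ and $y\in B_j$ with $i,j>0$.
But $x^jy^i\in\pgoth\cap B_0$, a contradiction.
So Theorem \ref{algthm} applies to $B$, and contains \ref{CDthm}.
\end{remark}

\section{Invariant cylinders}\label{secinv}

\begin{para}\label{proofgeom}
{\bf Proof of Theorem \ref{geomthm}.}
By \ref{shrink} and Lemma \ref{linearize}, we may replace $X$ by $X_\reg$.
Every cylinder is then polar with respect to the reduced divisor supported on its complement, so it suffices to prove (2).

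Let $U=X\setminus\supp D$ be a cylinder, where $D$ is an effective integral divisor that is $\Rat$-linearly equivalent to a positive multiple of $H$.
Consider the $\Gm$-torsor
$$
\pi:P=\Spec_X\bigoplus_{i\in\Integ}\cO_X(iD)\to X,\qquad B=\cO(P)=\bigoplus_{i\in\Integ}H^0(X,iD).
$$
By Lemma \ref{linearize}, the action of $T$ lifts to $P$, so $T\times\Gm$ acts on $P$ and $B$ is graded by $M\oplus\Integ$.
The canonical section $\sigma\in H^0(X,D)$ trivializes $\pi$ over $U$.
Thus $P_\sigma\cong U\times\Gm$ is a cylinder, and in particular $\Frac B=\bk(P)$.
By Lemma \ref{extend}, $\sigma$ is an invariant of a nontrivial exponential map of $B$.

Corollary \ref{principal} gives a $(T\times\Gm)$-cylinder $P_h$, where $h$ is homogeneous and divisible by a nonzero component $\bar\sigma$ of $\sigma$.
Note that $\bar\sigma\in H^0(X,D)$.
By Lemma \ref{torsor}(c), after multiplying $h$ by a homogeneous element, we have $P_h=\pi^{-1}(U')$ for a $T$-cylinder $U'$ of $X$.
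Multiplying $h$ by a power of $\bar\sigma$ does not change $P_h$, so we may assume that $h\in H^0(X,iD)$ with $i>0$.
Then $X\setminus U'$ is the support of the zero divisor of $h$, so $U'$ is $H$-polar. \hfill\qedsymbol
\end{para}

\begin{para}
{\bf Proof of Corollary \ref{maincor}.}
(a) If $Y$ is cylindrical then so is $P$, by Lemma \ref{torsor}(a).
The converse follows from Theorem \ref{geomthm} and Lemma \ref{torsor}(c), the latter with $T$ trivial.

(b) We may assume that $M(B)=\Integ$.
Let $J$ be the ideal generated by the products $ab$ with $a\in B_{i+1}$, $b\in B_i$ and $i\in\Nat$.
A homogeneous prime ideal $\pgoth$ with $M(B/\pgoth)=\Integ$ does not contain $J$.
Since the minimal primes of $J$ are homogeneous, $J$ defines subsets of codimension at least $2$ in $\Spec B$ and in $\Proj B$.
Let $P$ and $Y$ be their complements.
Since $B_{ab}=B_{(ab)}[(a/b)^{\pm1}]$ whenever $ab\ne0$, the morphism $P\to Y$ is a $\Gm$-torsor.
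Now use (a) and \ref{shrink}.

(c) Let $\pi:P\to Y_\reg$ be the $\Gm$-torsor defined by $H$.
Since $H^0(Y,iH)=0$ for $i<0$, the ring in question is $B=\cO(P)$.
As $H$ is big, some positive multiple of $H$ has a nonzero section $\sigma$ that vanishes on an ample divisor containing $Y\setminus Y_\reg$.
Then $P_\sigma$ is affine, so $\Frac B=\bk(P)$.

If $U$ is an $H$-polar cylinder, shrink it so that $U\subseteq Y_\reg$ and $\pi^{-1}(U)\cong U\times\Gm$.
By polarity, $\pi^{-1}(U)=P_f$ for some $f\in B$, so $B$ is non-rigid by Lemma \ref{extend}.
Conversely, let $B$ be non-rigid.
Corollary \ref{principal} (with $s=1$) and Lemma \ref{torsor}(c) give a homogeneous $h$ and a cylinder $U$ with $P_h=\pi^{-1}(U)$.
If $\deg h=0$, then $U=Y_\reg$ and $\cO(U)=\cO(Y)$ is a field, which is absurd.
So $\deg h>0$ and $U$ is $H$-polar.

(d) Choose a group $\Lambda$ of Weil divisors that maps isomorphically onto the class group.
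The Cox ring is $B=\bigoplus_{D\in\Lambda}H^0(Y,D)=\cO(P)$, where $\pi:P\to Y_\reg$ is the torsor defined by $\Lambda$.
The complement of a nonempty affine open subset $U$ of $Y_\reg$ is a divisor, so $\pi^{-1}(U)=P_\sigma$ for some $\sigma\in B$.
In particular, $\Frac B=\bk(P)$.
If $Y$ is cylindrical, then $B$ is non-rigid by Lemmas \ref{torsor}(a) and \ref{extend}.
The converse follows from Corollary \ref{principal} and Lemma \ref{torsor}(c). \hfill\qedsymbol
\end{para}

\section{Cylindricity without saturation}\label{secmult}

\begin{para}\label{setup}
Let $T$ act on a variety $X$.
Then $X$ has a nonempty $T$-stable affine open subset $X^\circ$.
Indeed, form $P\to X_\reg$ and $\sigma$ as in \ref{proofgeom}, starting from any nonempty affine open subset of $X_\reg$, and apply Lemmas \ref{components} and \ref{torsor}(b) to a nonzero component of $\sigma$.

A {\it semi-invariant\/} of degree $m$ is an element $b\in\bk(X)^*$ with $\alpha^*b=\chi^mb$.
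The semi-invariants are the quotients of nonzero homogeneous elements of $\cO(X^\circ)$, for any choice of $X^\circ$.
They span a graded localization $\cB$ of $\cO(X^\circ)$, and $F=\cB_0$ is the field of invariant rational functions.

Let $\cD$ be the set of $T$-stable prime divisors that meet $X_\reg$, and let $v_E$ be the normalized valuation of $E\in\cD$.
The automorphism $(\lambda,x)\mapsto(\lambda,\lambda x)$ of $T\times X$ preserves $T\times E$.
So $v_E(b)$ is the order of $\alpha^*b=\sum b_m\chi^m$ along $T\times E$, that is,
\begin{equation}\label{minimum}
\textstyle v_E(b)=\min_m v_E(b_m)\quad\text{for all $b=\sum b_m\in\cB$.}
\end{equation}
Define the {\it multiplicity\/} $\mu(w)$ of a normalized discrete valuation $w$ of $F$ to be the least integer $e\ge1$ such that $v_E|_F=ew$ for some $E\in\cD$, and put $\mu(w)=\infty$ if there is none.
\end{para}

\begin{theorem}\label{criterion}
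In the situation of \ref{setup}, $X$ is cylindrical if and only if one of the following holds:
\begin{itemize}
\item[(i)] $v_E$ is trivial on $F$ for some $E\in\cD$;
\item[(ii)] $F=K(t)$ for some field $K\supseteq\bk$ and some $t$ transcendental over $K$, with $\mu(\ord_t)<\infty$ and $\mu(\ord_p)=1$ for every monic irreducible $p\in K[t]$ other than $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $X$ is cylindrical.
By Theorem \ref{geomthm}, it has a $T$-cylinder $\Spec A[\tau]$.
Let $\cA$ be obtained from $A$ by inverting all nonzero homogeneous elements, and let $K=\cA_0$.
Each homogeneous prime element of $\cA[\tau]$ or of $\cA[\tau^{\pm1}]$ is a uniformizer of some $E\in\cD$.
If $\deg\tau$ has infinite order modulo $M(\cA)$, then $F=K$, and the divisor defined by $\tau$ satisfies (i).
Otherwise, let $e$ be that order and put $t=\tau^e/u$, where $0\neq u\in\cA$ is homogeneous of degree $e\deg\tau$.
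By \ref{graded}, $\cA[\tau^{\pm1}]$ is a Laurent polynomial ring over $K[t^{\pm1}]$.
So $F=K(t)$, and each $p\ne t$ is prime in $\cA[\tau^{\pm1}]$, whence $\mu(\ord_p)=1$.
The divisor defined by $\tau$ gives $\mu(\ord_t)\le e$.
Thus (ii) holds.

For the converse, we set up a common notation.
In case (i), let $v_0=v_E$ and $K=F$, and let $\Gamma$ be the group of all semi-invariants.
In case (ii), choose valuations $v_0$ and $v_p$ (for $p\ne t$) of divisors in $\cD$, such that $v_0|_F$ is a positive multiple of $\ord_t$ and $v_p|_F=\ord_p$.
Let $\Gamma$ be the group of semi-invariants on which all $v_p$ vanish.
In this case $\Gamma\cap F=K^*t^\Integ$, and the group of semi-invariants is generated by $\Gamma$ and the polynomials $p\ne t$.

By \eqref{minimum}, $v_0$ maps the semi-invariants onto $\Integ$.
So in both cases there is $\tau\in\Gamma$ with $v_0(\tau)=1$.
Let $\Gamma_0=\{b\in\Gamma\mid v_0(b)=0\}$, let $\cA$ be the graded ring spanned by $\Gamma_0$, and let $L=\Frac\cA$.
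Since $\Gamma_0\cap F=K^*$, the nonzero homogeneous elements of $\cA$ are exactly the elements of $\Gamma_0$.
By \eqref{minimum}, $v_0$ and all $v_p$ are trivial on $L$.
It follows that $\tau$ is transcendental over $L$.
Moreover, $L(\tau)$ contains $\Gamma=\Gamma_0\tau^\Integ$, hence all semi-invariants, so $L(\tau)=\bk(X)$.
We claim that
\begin{equation}\label{localrings}
\text{every local ring of $\Spec L[\tau]$ is a local ring of $X$.}
\end{equation}
Let $w$ be the valuation of a maximal ideal of $L[\tau]$, and $\cO_w$ its ring.
If $w(\tau)>0$ then $w=v_0$.
So assume that $w(\tau)=0$; then $w$ vanishes on $\Gamma$.
If $w$ vanishes on all semi-invariants, then $\cA[\tau]\subseteq\cB\subseteq\cO_w$.
Being a localization of $\cA[\tau]$, $\cO_w$ is then a localization of $\cB$, hence a local ring of $X^\circ$.
Otherwise we are in case (ii), and $w(p)>0$ for some $p\ne t$.
The ring $\cA[\tau^{\pm1}]$ is spanned by $\Gamma$, so it is a Laurent polynomial ring over $K[t^{\pm1}]$.
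Hence $p$ is prime in it, and remains prime in the localization $L[\tau^{\pm1}]$, where it is not a unit.
Both $w$ and $v_p$ are nonnegative on $L[\tau^{\pm1}]$ and positive on $p$, so $w=v_p$.
This proves \eqref{localrings}.

Let $Z$ be an affine variety with function field $L$.
By \eqref{localrings}, the open set on which the birational map $Z\times\aff^1\dashrightarrow X$ is a local isomorphism contains the generic fiber over $Z$.
After shrinking $Z$, this map is a birational local isomorphism of varieties, that is, an open immersion.
\end{proof}

When $F$ has transcendence degree $1$, the field $K$ is algebraic over $\bk$, and we obtain:

\begin{corollary}
In the situation of \ref{setup}, assume that $\bk$ is algebraically closed and that $F$ is the function field of a smooth projective curve $C$.
Then $X$ is cylindrical if and only if either {\rm(i)} holds, or $C\cong\proj^1$, at most two points of $C$ have multiplicity different from $1$, and at most one point has multiplicity $\infty$.
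\end{corollary}

This is a counterpart, for arbitrary cylinders and varieties, of Liendo's classification \cite{Lie} of homogeneous locally nilpotent derivations on normal affine varieties of complexity one.

\section{Counterexamples}\label{secex}

\begin{para}
{\bf Proof of Theorem \ref{negthm}.}
We shall arrange that $B_1=0$, and this implies (b).
Indeed, an $H$-polar open set is the non-vanishing locus $U$ of some $f\in B_i$ with $i>0$.
If $U\cong\aff^n$, then $\cO_Y(H)|_U$ has a generator $\sigma$, and the unit $\sigma^i/f$ of $\cO(U)$ is constant.
So $\sigma$ has no pole on $Y$, and $B_1\ne0$.

\smallskip
{\it Step 1: an ample divisor without sections.}
Let $W$ be the blow-up of $\proj^2$ at $15$ general points, and let $H_W=4L-\sum E_i$, where $L$ is the pullback of a line and the $E_i$ are the exceptional curves.
Quartic forms make up a space of dimension $15$, so $H^0(W,H_W)=0$.
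It is well known that $H_W$ is ample.
Since ampleness is an open condition, it suffices to check this for $15$ of the $16$ base points of a general pencil of quartics.
In that case $W$ is covered by irreducible members of $|H_W|$ and $H_W^2=1$, so Nakai's criterion applies.

The blow-up of $\aff^2$ at a point contains $\aff^2$, so $W$ has an open subset $V\cong\aff^2$.
Choose $j\ge1$ and $w_1,w_2,w_3\in H^0(W,jH_W)$ whose set of common zeros is $W\setminus V$.
Put
$$
Y'=W\times\proj^4\times\proj^4,\qquad H'=H_W\boxtimes\cO(2,1),\qquad B'=\textstyle\bigoplus_{i\in\Nat}H^0(Y',iH').
$$
Let $x_0,\dots,x_4$ and $y_0,\dots,y_4$ be coordinates on the two copies of $\proj^4$, and let $\delta=\sum x_iy_i$.
Let $\Omega\subseteq\Spec B'$ be the part of the punctured cone lying over $V'=V\times\{\delta\ne0\}$.
Trivializing $H_W$ on $V$, we get
$$
\Omega=V\times Q,\qquad Q=\{\delta=1\}\subseteq\aff^{10}.
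$$
Let $I\subseteq B'_+$ be the homogeneous ideal of $\Spec B'\setminus\Omega$.
Put $\ell=w_1x_1+w_2x_2+w_3x_3$.
The section $\gamma=\delta^jx_0^{j-1}\ell$ of $jH'$ belongs to $I$, and equals $x_0^{j-1}\ell$ on $\Omega$.

\smallskip
{\it Step 2: elementary operations.}
We claim that elementary column operations over $\cO(\Omega)$ transform the row $x=(x_0,\dots,x_4)$ into a row whose second entry is $\gamma$.
We use the fact that a unimodular vector having a zero entry can be transformed into $(1,0,\dots,0)$ by elementary operations.

Adding $\sum_{i\ge1}y_ix_i$ to the first entry turns it into $\eta=1-x_0(y_0-1)$.
The vector $(w_1,w_2,w_3,0)$ is unimodular on $V$, so it is the first column of a product of elementary matrices.
Operating on the last four entries, we thus obtain a row $(\eta,\ell,*,*,*)$.
Modulo $\eta$, the element $x_0$ is a unit, so $\operatorname{diag}(x_0^{j-1},x_0^{1-j})$ is a product of elementary matrices by Whitehead's lemma.
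Lift these matrices to $\cO(\Omega)$ and apply them to the second and third entries.
The second entry becomes congruent to $\gamma$ modulo $\eta$, and adding a multiple of the first entry proves the claim.

Let $\lambda_1,\dots,\lambda_l\in\cO(\Omega)$ be the off-diagonal entries of the elementary matrices used.
Let $\epsilon(v)\in\operatorname{SL}_5(\Comp[v_1,\dots,v_l])$ be the product of the same matrices, with each $\lambda_k$ replaced by a variable $v_k$.
Let $G\in\cO(\Omega)[v_1,\dots,v_l]$ be the second entry of $x\,\epsilon(\lambda+v)$.
Then $G(0)=\gamma$.
Regard $y$ as a column.
The translation $v\mapsto\lambda+v$, followed by $(x,y,v)\mapsto(x\epsilon(v),\epsilon(v)^{-1}y,v)$, is an automorphism of $\Omega\times\aff^l$ that pulls $x_1$ back to $G$.
Since $\cO(Q)_{x_1}=\Comp[x_1^{\pm1}]^{[8]}$, we get
\begin{equation}\label{bigcyl}
\cO(\Omega)[v]_G=\Comp[G^{\pm1}]^{[10+l]}.
\end{equation}

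\smallskip
{\it Step 3: clearing denominators.}
Choose $q\ge1$ such that $I^{q-1}$ multiplies every coefficient of $G$ into $B'$.
Let $e_1,\dots,e_s$ generate $I^q$, with $e_s=0$.
Take $p=ls$ variables $u_{ki}$, and let $g$ be obtained from $G$ by substituting $v_k=\sum_ie_iu_{ki}$.
Since $G(0)\in I$, all coefficients of $g$ lie in $I$.
The row $(e_1,\dots,e_s)$ is unimodular on $\Omega$ and has a zero entry, so it is a row of an invertible matrix.
Hence the $v_k$ are part of a system of variables of $\cO(\Omega)[u]$, and \eqref{bigcyl} gives $\cO(\Omega)[u]_g=\Comp[g^{\pm1}]^{[10+p]}$.

Finally, choose $d>\deg_ug$ and put
$$
Y=Y'\times\proj^p,\qquad H=H'\boxtimes\cO(d),\qquad n=\dim Y=10+p .
$$
Then $B_i=B'_i\otimes\Comp[u]_{\le id}$, so $B_1=0$ and $g\in B_+$.
Each homogeneous component of $g$ vanishes on $(Y'\setminus V')\times\proj^p$, because its coefficients lie in $I$.
By the choice of $d$, it also vanishes on $Y'\times(\proj^p\setminus\aff^p)$.
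So $\bbD(g)$ is contained in $\Omega\times\aff^p$, the part of the punctured cone lying over $V'\times\aff^p$.
Therefore $B_g=\cO(\Omega)[u]_g$, and (a) holds. \hfill\qedsymbol
\end{para}

\begin{example}
Theorem \ref{algthm} does not hold for arbitrary subalgebras of affine domains.
Let $B=\Comp[x,xy,xy^2,xy^4,xy^8,\dots]$, with $\deg x=1$ and $\deg y=0$.
Then $B_{(x)}=\Comp[y]$, so $x$ is cylindrical.
Since $B$ is generated in degree $1$ and $B_+$ has height at least $2$, $B$ is saturated in codimension $1$.
We claim that $B$ is rigid.

If not, Proposition \ref{homog}(a) gives a nonzero locally nilpotent derivation $D$ that is homogeneous for the $\Integ^2$-grading by monomials.
Its kernel contains a monomial $x^iy^j$ with $i\ge1$.
If $q>j$ is a power of $2$, then $(x^iy^j)^q=(xy^q)^jx^{iq-j}$ is divisible by $x$ in $B$.
So $Dx=0$ by factorial closedness, and $D=cx^a\,\partial/\partial y$ with $c\in\Comp^*$ and $a\in\Integ$.
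Then $x^{a+1}y^{2^l-1}\in B$ for all $l$.
This is false for $l>a+1$, because $2^l-1$ is not a sum of fewer than $l$ powers of $2$.
\end{example}

\begin{example}
Corollary \ref{maincor}(a) fails for non-split tori.
Let $\bk=\Reals$, and let the circle group act on $\aff^4_\Reals$ with weights $3$ and $-2$ on two complex coordinates $z$ and $w$.
The invariants are generated by $a=z\bar z$, $b=w\bar w$, and the real and imaginary parts $x,y$ of $z^2w^3$.
So the quotient is
$$
Y=\{x^2+y^2=a^2b^3\}.
$$
Over $Y\setminus\{x=y=0\}$ the quotient map is a torsor, since over $\Comp$ one of $zw$, $\bar z\bar w$ is locally a unit, and these have weights $\pm1$.
Its total space has a complement of codimension $2$ in $\aff^4_\Reals$, so it is cylindrical.

To see that $Y$ is not cylindrical, apply Theorem \ref{criterion} to the $\Integ^2$-grading with $\deg a=(1,0)$, $\deg b=(0,2)$ and $\deg x=\deg y=(1,3)$.
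Here $F=\Reals(\xi)$, where $\xi=x/y$ and $\xi^2+1=a^2b^3/y^2$.
Along the prime divisors $a=0$ and $b=0$, the function $\xi^2+1$ has orders $2$ and $3$.
Any other $E\in\cD$ has $v_E(a)=v_E(b)=0$, so $v_E(\xi^2+1)\le0$.
Such a $v_E$ is nontrivial on $F$, by \eqref{minimum} and because the square of every semi-invariant lies in $F^*a^\Integ b^\Integ$.
So (i) fails, and the non-rational place $\xi^2+1$ has multiplicity $2$, which excludes (ii).
\end{example}

\begin{example}
The Makar-Limanov invariant $\operatorname{ML}(B)$ is the intersection of the kernels of all locally nilpotent derivations of $B$.
Even under all the hypotheses of \ref{CDthm}, it can be smaller than the intersection of the kernels of the homogeneous ones.
The example is in the spirit of those of Dubouloz \cite{Dub}.

Let $C$ be a complex elliptic curve, and let $\Spec R$ be the complement in $C\times\proj^1$ of the graph of a nonconstant morphism $C\to\proj^1$; this graph is ample.
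Then $\rho:\Spec R\to C$ is an $\aff^1$-bundle.
A nontrivial $\mathbb{G}_a$-action would have fibers of $\rho$ as its general orbits, and so would have only constant invariants, contrary to \ref{slice}.
So $R$ is rigid, and for the same reason it stays rigid after any extension of the base field.
Let $B=R[u,v]$, with $R$ in degree $0$, $\deg u=1$ and $\deg v=-1$.
This ring is regular and saturated in codimension $1$.

Let $D\ne0$ be a homogeneous locally nilpotent derivation.
If $\ker D\subseteq B_0=R[uv]$, then $\ker D=B_0$ by a comparison of transcendence degrees, which contradicts factorial closedness.
So $\ker D$ contains a nonzero homogeneous element of nonzero degree, and this element is divisible by $u$ or by $v$.
By symmetry, assume that $Du=0$.
Since $\operatorname{ML}(R'[v])=R'$ for every rigid affine domain $R'$ \cite{CML}, taking $R'=R\otimes\Comp(u)$ shows that $D(R)=0$.

On the other hand, $\operatorname{ML}(B)=\Comp$.
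Indeed, let $K=\Comp(C)$ and let $\Spec K[t]$ be the generic fiber of $\rho$.
Fix $c\in C$.
The ideal of $\rho^{-1}(c)$ generates the unit ideal of $K[t]$, so it contains elements $g_1,g_2$ that are coprime in $K[t]$.
Put $g=g_1u+g_2v$.
Then $K[t,u,v]=K[t,g,g']$ for some $g'$; let $\partial=\partial/\partial t$ in these variables.
For some nonzero $a\in\cO(C\setminus\{c\})$, the derivation $a\partial$ is regular over $C\setminus\{c\}$.
Since $g$ vanishes over $c$, it preserves $B_g$.
So $g^na\partial$ is a locally nilpotent derivation of $B$ for large $n$, and its kernel meets $R$ in $R\cap K=\Comp$.
Together with $\partial/\partial u$ and $\partial/\partial v$, this proves the claim.

We do not know whether the same phenomenon occurs for the affine cone over a smooth projective variety.
\end{example}

\end{document}
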